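# Bayesian Implementation Is Undecidable for Prospect-Theoretic Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For expected-utility agents, the revelation principle reduces Bayes–Nash implementability to finitely many linear inequalities. Phade and Anantharam showed by example that the principle fails under cumulative prospect theory (CPT). We show that, for ordinary mechanisms, it has no effective replacement. Fix any probability weighting function with a curved $C^2$ piece, such as that of Tversky–Kahneman or Prelec. Then there is a single finite environment, with two agents, independent types and rational data, in which implementability by finite mechanisms is undecidable. The number of signals needed has no computable bound. Implementability remains undecidable if infinite signal spaces are allowed. For smooth weighting functions this gives a dichotomy: implementability is decidable if and only if the agents maximize expected utility. We also prove that finite bounds return with one agent, with piecewise affine weighting, or with a private mediator.

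## 1. Model and results

### 1.1 Model

We use the model of Phade and Anantharam [PA]. An *environment* has finitely many agents and the following data:

- finite type sets $\Theta_i$, with a full-support prior on $\Theta=\prod_i\Theta_i$;
- a finite allocation set $A$;
- finite outcome sets $\Gamma_i$ and maps $\zeta_i:A\to\Delta(\Gamma_i)$;
- a value function $v:\Gamma_i\to\mathbb R$ for each type of agent $i$.

It is *rational* if all these numbers are rational.

Fix strictly increasing weighting functions $w^\pm:[0,1]\to[0,1]$ that fix $0$ and $1$ and are common to all types. A type with value function $v$ gives a lottery $L$ the CPT value
$$V(L)=\int_0^\infty w^+\big(L(v>t)\big)\,dt-\int_0^\infty w^-\big(L(v<-t)\big)\,dt .$$
Expected utility is the case $w^+=w^-=\mathrm{id}$.

A *mechanism* consists of standard Borel signal spaces $\Psi_i$ and a measurable map $h:\prod_i\Psi_i\to\Delta(A)$. A profile of mixed strategies is an *equilibrium* if each type almost surely sends a signal whose induced outcome lottery has maximal value.

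A *rule* is a map $f:\Theta\to\Delta(A)$. It is *implementable* if some equilibrium of some mechanism induces it. It is *finitely implementable* if the signal sets can be taken finite, which is the notion in [PA].

In a *mediated* mechanism, the designer first sends each agent a private message. The messages come from a finite joint distribution that is independent of the types, and $h$ may depend on them. Signal sets in mediated mechanisms are finite.

### 1.2 Previous results

Under expected utility, a rule is implementable exactly when it is incentive compatible [My], and optimal design is a linear program [CS].

Beyond expected utility, the closest results are these.

- Karni and Safra [KS] showed that revelation in second-price auctions requires expected utility.
- Phade and Anantharam [PA] gave CPT rules that are implementable but not truthfully implementable. They recovered truthfulness with a mediator, with no bound on its messages in terms of the environment.
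- Rivera Mora and Strack [RS] studied one sophisticated agent. They showed that randomized dynamic mechanisms implement strictly more than static ones unless all types maximize expected utility.

These results leave open whether some larger canonical signal space, or any effective test, characterizes implementability. Infinite or unbounded signal sets were known to be necessary for other solution concepts: full Bayesian implementation [DS] and implementation in undominated strategies [Ca]. I know of no previous undecidability result for implementation in a finite environment.

### 1.3 New results

Call $w$ *curved* if it is $C^2$ on some open interval on which $w''$ is not identically zero. The Tversky–Kahneman and Prelec functions [TK, Pr] are curved, except for parameters that make them the identity. So is $p+\delta p(1-p)$ for arbitrarily small $\delta\ne0$.

For rules $f^0,f^1$ and an integer $k\ge1$, write $f_k=(1-4^{-k})f^0+4^{-k}f^1$.

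**Theorem 1.** *Suppose $w^+$ or $w^-$ is curved. Let $S$ be any recursively enumerable set of positive integers.*

*(a) There are a rational two-agent environment with independent types, and rational rules $f^0,f^1$, such that*
$$f_k\text{ is finitely implementable}\iff k\in S .$$
*Every $f_k$ is implementable if infinite signal spaces are allowed. If $S$ is undecidable, no computable function of $k$ bounds the number of signals needed for the rules $f_k$ with $k\in S$.*

*(b) There are another such environment and pair of rules for which*
$$f_k\text{ is implementable}\iff k\notin S .$$

Taking $S$ to be the halting set makes both problems undecidable. The next theorem shows where this stops.

Let $\Omega=A^\Theta$. For $\lambda\in\Delta(\Omega)$, let $f_\lambda(\theta)$ be the law of $\omega(\theta)$ when $\omega\sim\lambda$. Let $\mathrm{IC}_i$ be the set of $\lambda$ for which truth-telling is a best response of agent $i$ to truth-telling in the direct mechanism $f_\lambda$.

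**Theorem 2.**

*(i) With one agent, every implementable rule needs at most $|\Theta||A|$ signals.*

*(ii) If $w^\pm$ are piecewise affine with at most $K$ pieces each, every implementable rule needs at most $|\Theta_i|K^{|\Theta_i||\Gamma_i|}$ signals for agent $i$.*

*(iii) For any $w^\pm$, a rule is implementable by a mediated mechanism if and only if it equals $f_\lambda$ for some $\lambda\in\bigcap_i\operatorname{conv}(\mathrm{IC}_i)$. Truthful reports and $|A|^{|\Theta|}$ messages per agent suffice.*

If $w^\pm$ are semialgebraic over $\mathbb Q$, all three cases are decidable for rational data by Tarski's theorem. Thus for Tversky–Kahneman agents with the usual rational exponents, the mediator of [PA] turns an undecidable problem into a decidable one.

**Corollary 3.** *Suppose $w^\pm$ are continuous on $[0,1]$ and $C^2$ on $(0,1)$. Then implementability of rational rules in rational environments is decidable if and only if $w^+=w^-=\mathrm{id}$. The same holds for finite implementability.*

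Indeed, such a function is either curved or the identity. Under expected utility the revelation principle applies.

Section 8 also answers, negatively, the dominant-strategy question left open in [PA].

Theorem 1 concerns exact implementation by one-shot mechanisms. It does not rule out approximation algorithms, or explicit solutions in structured environments such as the auctions of [GMSZ].

**Method.** The two agents' mixed strategies are independent probability spaces, and a mechanism is a kernel on their product. Incentives can impose a rich class of constraints on the row and column means of this kernel (Section 3). An inequality for tournaments lets finitely many such constraints force a distribution to be uniform (Section 4). Uniformity then forces integrality (Section 5) and simulates computation (Section 6).

The idea of reaching Hilbert's tenth problem through discrete extremal configurations comes from Hatami and Norine [HN]. Forcing a continuum by finitely many constraints is in the spirit of finitely forcible graphons [LS].

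## 2. A curved indifference curve

If $w^+$ is curved, put $w=w^+$. Otherwise put $w(p)=1-w^-(1-p)$. We will use nonnegative values and the functional
$$V(L)=\int_0^\infty w\big(L(v>t)\big)\,dt .$$
In the second case, subtract a large rational constant from all values at the end. The CPT value then equals this functional minus that constant.

**Lemma 4.** *There are a rational $U>0$, rational affine functions $p,q$ with $0<p(0)<p(3)<q(1)<q(0)<1$, and a strictly increasing $C^2$ function $\varphi:[0,3]\to(0,1)$ such that*
$$w(p(u))+w(q(\varphi(u)))=U\qquad(0\le u\le3).\tag{1}$$
*Moreover $\varphi''$ never vanishes, and $\max|\varphi''|\le2\min|\varphi''|$.*

*Proof.* Take an open interval on which $w''\neq0$. There $w'$ is nonnegative and strictly monotone, hence positive. Pick $a<b$ in this interval with $U=w(a)+w(b)$ rational.

Near $(a,b)$, the level set $w(s)+w(t)=U$ is the graph of a strictly decreasing $C^2$ function $\psi$, and
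$$\psi''(s)=-\frac{w''(s)+w''(\psi(s))\,\psi'(s)^2}{w'(\psi(s))}\ne0 .$$
Choose rationals with $a<q(1)<b<q(0)<1$, and a sufficiently short rational interval $[p(0),p(3)]$ containing $a$. Put $\varphi=q^{-1}\circ\psi\circ p$. ∎

**Switches.** Curvature lets us express disjunctions. Let $J\subset[0,3]$ be a nondegenerate closed rational interval. Choose an interior point $\tau$ with $\varphi'(\tau)$ rational. Put $\chi(u)=\pm(\varphi(u)-\varphi'(\tau)u)$, with the sign that makes $\chi$ strictly convex.

A *switch in $J$* is a triple $u\le u'\le u''$ in $J$ with
$$\chi(u')\ge\chi(u),\qquad \chi(u')\ge\chi(u'').$$
These conditions are rational affine inequalities in the three numbers and their $\varphi$-values. By strict convexity, **the left gap $u'-u$ and the right gap $u''-u'$ cannot both be positive.**

Since $\tau$ minimizes $\chi$, there are open intervals $J_-<J_0<J_+$ in $J$, at positive distances from each other, such that every value of $\chi$ on $J_0$ is below every value on $J_-\cup J_+$. This gives two families of switches:

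- *on positions* $(s,s,t)$ with $(s,t)\in J_-\times J_0$;
- *off positions* $(s,t,t)$ with $(s,t)\in J_0\times J_+$.

## 3. Encoding constraint systems as implementation problems

A *system* has a parameter $\gamma\in[0,1]$. Its unknowns are two standard probability spaces $X_1$ (rows) and $X_2$ (columns), together with finitely many $[0,1]$-valued objects:

- *global variables*, which are numbers;
- *row variables* and *column variables*, which are measurable functions on $X_1$ and $X_2$;
- *kernels*, which are measurable functions on $X_1\times X_2$.

The *row mean* of a kernel $W$ is the function $x_1\mapsto\mathbb E_{x_2}W(x_1,x_2)$. A *row term* is a rational affine function of $\gamma$, the global variables, the row variables and the row means. Column means and column terms are defined symmetrically.

A system has finitely many constraints of the following kinds.

- **(C1)** A formula built with "and" and "or" from weak inequalities between row terms holds almost surely. Likewise for column terms.
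- **(C2)** $b=\varphi(a)$ almost surely, for two row variables or two column variables.
- **(C3)** $\mathbb E a=c$, for a row or column variable $a$ and a global variable $c$.

A solution is *finite* if $X_1$ and $X_2$ are finite. Adjoining an independent coordinate to either space preserves all constraints. We use this freely to supply auxiliary variables.

With auxiliary variables we can apply $\varphi$ to any $[0,1]$-valued term, and impose linear inequalities on expectations. We can also multiply global variables: $c''=cc'$ is expressed by
$$(s,a)\in\{(0,0),(1,c)\},\qquad \mathbb Es=c',\qquad\mathbb Ea=c''.$$
So rational polynomial inequalities in $\gamma$ and the global variables are available too.

**Proposition 5.** *For every system there are a rational two-agent environment with independent types, and rational rules $f^0,f^1$, with the following property. The rule $f^\gamma=(1-\gamma)f^0+\gamma f^1$ is implementable if and only if the system has a solution at $\gamma$. It is finitely implementable if and only if the system has a finite solution at $\gamma$. An implementation with at most $B$ signals per agent gives a solution with $|X_1|,|X_2|\le B$.*

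The proof has five steps.

### Step 1: a normal form

A *normal system* has kernels $W_1,\dots,W_d$. On each side it also has measurable functions $0\le u_1\le\dots\le u_{m_0}\le2$, called *registers*. Its constraints on each side are finitely many rational affine inequalities in $\gamma$, that side's kernel means, the $u_j$ and the $\varphi(u_j)$. We convert any system to this form.

*Global variables.* Replace each global variable $c$ by a row variable $c^1$ and a column variable $c^2$.

- Add a kernel with row mean $c^1$ and column mean in $\{0,1\}$. Such a kernel depends almost surely on the column alone, so $c^1$ is constant. Treat $c^2$ symmetrically.
- Add a kernel with row mean $c^1$ and column mean $c^2$. This makes the two constants equal.
- For a row variable $a$, replace $\mathbb Ea=c$ by a kernel with row mean $a$ and column mean $c^2$. Treat column variables symmetrically.

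Conversely, a solution of the old system supplies these kernels. They are, respectively, an adjoined coin of bias $c$, the constant $c$, and $a(x_1)$.

*Sorting.* Suppose one side has the constraints $b_j=\varphi(a_j)$ for $j\le n$. Introduce registers $u_1\le\dots\le u_n\le1$. Require instead that the pairs $(a_j,b_j)$ be a permutation of the pairs $(u_j,\varphi(u_j))$. This is a finite disjunction.

*Disjunctions.* Write each side's formula as a disjunction of clauses, each a conjunction of inequalities $L\le0$. Give each clause three new registers forming a switch in its own subinterval of $[1,2]$. Require the sum of the right gaps to be at least $\delta>0$. Replace each $L\le0$ by
$$L\le M\cdot(\text{left gap of its clause}).$$
Some right gap is positive, so the corresponding left gap vanishes and that clause holds. Conversely, fix one on position and one off position for each switch. Turn on the first true clause and turn off the others. All variables are bounded, so this works for a small rational $\delta$ and a large integer $M$.

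Finally, replace each row or column variable by the corresponding mean of a new kernel. Pad with registers equal to $2$ so that both sides have the same number.

A solution of the normal system solves the original one on the same spaces. The converse requires only finitely many extra coins.

### Step 2: hiding the averages

A rule prescribes the average allocation exactly, while the averages of a solution are unknown. We therefore let a fraction $\varepsilon$ of *active* signals carry the solution. The remaining *idle* signals will correct the averages.

Put $m=m_0+6$. The six extra registers form two *master switches* in disjoint subintervals of $[2,3]$. For master switch $s\in\{1,2\}$, fix an on position at which both
$$\delta_s=u''-u'\quad\text{and}\quad\delta'_s=\varphi(u'')-\varphi(u')$$
are rational. To find one, fix a rational $\delta_s$ and slide $u'$. Then $\delta_s'$ varies continuously and strictly monotonically.

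For a sorted vector $u\in[0,3]^m$, put $\xi(u)=(u,z)\in\mathbb R^{2m}$ with $z_j=\varphi(u_j)$. Let $H_t\subset\mathbb R^{2m}$ be the affine subspace on which
$$(u''-u',\,z''-z')=t\,(\delta_s,\delta_s')\quad\text{for both master switches}.$$
Call $u$ *idle* if one master switch is in its fixed on position and the other is in some off position.

**Claim.** *The means of $\xi(u)$ under finitely supported laws on idle vectors include a nonempty relatively open set $O\subset H_{1/2}$. At points of $O$, both the $u$-coordinates and the $z$-coordinates are strictly increasing.*

To see this, choose by a fair coin which master switch is on. Draw the first $m_0$ registers from disjoint ordered open subintervals of $[0,2]$. Draw the two points of the off switch from its intervals $J_0$ and $J_+$.

Every arc of the graph of $\varphi$ has a convex hull with nonempty interior. So for each draw, the mean of $(u,\varphi(u))$ can be varied independently over an open subset of the plane. These means control all coordinates except the pairs $(u'',z'')$ of the master switches, which the equations of $H_{1/2}$ determine. Any two consecutive registers differ with positive probability, which gives strict monotonicity. This proves the claim.

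Fix a rational $\rho\in(q(0),1)$. To each $\xi=(u,z)$ associate a signed measure $\nu_\xi$ of mass one on the *levels* $\ell\in\{0,\dots,2m\}$ by
$$\rho\,\nu_\xi(\ell\ge j)=q(z_j),\qquad \rho\,\nu_\xi(\ell\ge2m+1-j)=p(u_j)\qquad(1\le j\le m).\tag{2}$$
This correspondence is a rational affine bijection. If $u\in[0,3]^m$ and $z\in[0,1]^m$ are sorted, then $\nu_\xi$ is a probability measure. It has full support if they are strictly sorted. Conversely, every probability measure on the levels corresponds to sorted vectors $u$ and $z$.

Choose rational points $\xi^I\in O$ and $\xi^A\in H_1$. Put
$$\xi^\circ=(1-\varepsilon)\xi^I+\varepsilon\xi^A\in H_{(1+\varepsilon)/2},\qquad \nu^\circ=\nu_{\xi^\circ}.$$
Take the rational $\varepsilon>0$ so small that $\nu^\circ$ is positive and
$$\frac{\xi^\circ-\varepsilon\xi}{1-\varepsilon}\in O\quad\text{for all }\xi\in H_1\cap[0,3]^{2m},\tag{3}$$
$$2\varepsilon\le2^{-d-2}\min_\ell\nu^\circ(\ell)^2 .\tag{4}$$

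### Step 3: the environment

Let $A_0=\{0,\dots,2m\}^2\times\{0,1\}^{2+d}$, with elements $(\ell_1,\ell_2,\beta_1,\beta_2,b_1,\dots,b_d)$. Let
$$\mu^\circ=\nu^\circ\otimes\nu^\circ\otimes\text{uniform}\in\Delta(A_0).$$

Fix an agent $i$. For $\mu\in\Delta(A_0)$, read $(u,z)$ from the law of $\ell_i$ using (2), and put
$$r_n=\varepsilon^{-1}\mu(b_n=\beta_1=\beta_2=1)\qquad(1\le n\le d).$$
All these quantities are rational affine functions of $\mu$. Agent $i$'s *tests* are the following inequalities, in which $z_j$ replaces $\varphi(u_j)$ and $r_n$ replaces the mean of $W_n$.

- **(T1)** Each $u_j$ lies in $[0,3]$. The inequalities defining the two master switches hold. Their right gaps are at most $\delta_1$ and $\delta_2$, respectively.
- **(T2)** $L\le M'\cdot(\text{sum of the two left master gaps})$, for each inequality $L\le0$ in this list: the constraints of side $i$ in the normal system, the bounds $u_j\le2$ for $j\le m_0$, and
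$$\mu(\beta_i=0)\le0,\qquad\mu(\beta_{3-i}=1)\le\varepsilon.\tag{5}$$

Left gaps of off positions are bounded away from zero. So we can choose the integer $M'$ large enough that (T2) holds for every $\gamma$ whenever $u$ is idle. After rescaling, each test $e$ has the form
$$\sum_{\alpha\in A_0}a_e(\alpha)\mu(\alpha)\le c_e(\gamma),$$
with rational $a_e(\alpha)\in[0,1]$ and a rational affine map $c_e:[0,1]\to[0,1]$.

*Types.* Agent $i$ has a *main type*, of probability $\rho$. She also has one *curve auditor* type for each $j\le m$, and one *linear auditor* type for each of her tests $e$. The auditors share the remaining probability equally. The two agents' types are independent.

*Outcomes.* Her outcomes are a null outcome $\bot$, a prize $o$, prizes $o_e$, and *records* $(\ell,(t_e)_e)$. A record consists of a level and one bit per test.

*Allocations.* The set $A$ consists of $A_0$ and all pairs of non-record outcomes. A pair gives each agent her component. An allocation $\alpha\in A_0$ gives agent $i$ the record with level $\ell_i$ and independent bits $t_e\sim\mathrm{Bernoulli}(a_e(\alpha))$.

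*Values.* All values not listed below are zero.

| Type | Value of a record | Valued prize |
|---|---|---|
| main | $\ell$ | $o$ is worth $mU$ |
| curve auditor $j$ | $\mathbf 1\{\ell\ge j\}+\mathbf 1\{\ell\ge2m+1-j\}$ | $o$ is worth $U$ |
| linear auditor $e$ | $t_e$ | $o_e$ is worth $1$ |

*The rule $f^\gamma$.* If both agents have the main type, the allocation has law $\mu^\circ$. Otherwise they independently receive *default lotteries*:

- a main type receives $\bot$;
- a curve auditor receives $o$;
- linear auditor $e$ receives $o_e$ with probability $\rho c_e(\gamma)$, and $\bot$ otherwise.

Use this description for $\gamma=0$ and $\gamma=1$, and put $f^\gamma=(1-\gamma)f^0+\gamma f^1$. Since $c_e$ is affine, each agent's default lottery is as stated for every $\gamma$. The two lotteries may then be correlated, which affects no one's value.

Consider a signal that gives its sender $\bot$ with probability $1-\rho$, and otherwise a record generated from $\mu\in\Delta(A_0)$. By (2), its values to curve auditor $j$, to the main type and to linear auditor $e$ are
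$$V_j=w(p(u_j))+w(q(z_j)),\qquad V_{\rm main}=\sum_{j=1}^mV_j,\qquad V_e=w\Big(\rho\sum_\alpha a_e(\alpha)\mu(\alpha)\Big).\tag{6}$$

### Step 4: an implementation gives a solution

Suppose an equilibrium induces $f^\gamma$. Let $Y_i$ be agent $i$'s signal space, with the law used by her main type. The supports of $f^\gamma$ imply three facts.

- Almost every $y\in Y_i$ is a signal of the kind in (6). Its lottery $\mu_y$ is the average of $h$ over $Y_{3-i}$.
- Almost every signal of a curve auditor gives $o$ for sure.
- Almost every signal of linear auditor $e$ gives a lottery on $\{o_e,\bot\}$. These signals are all optimal and $w$ is strictly increasing, so they give $o_e$ the same probability. That probability must be $\rho c_e(\gamma)$.

No auditor gains by sending $y$. Hence, for almost every $y$, the lottery $\mu_y$ passes all tests and $V_j\le U$ for every $j$. The main type can obtain $o$, so $\sum_jV_j\ge mU$. Therefore every $V_j$ equals $U$. By (1) and the injectivity of $w$,
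$$z_j=\varphi(u_j)\quad\text{for all }j.$$

Call $y$ *active* if both right master gaps $g_1,g_2$ are positive, and let $X_i$ be the set of active signals. By (T1),
$$\mathbf 1_{X_i}\ge g_1/\delta_1+g_2/\delta_2-1.$$
The mean of $(u,z)$ is $\xi^\circ\in H_{(1+\varepsilon)/2}$, so $\Pr(X_i)\ge\varepsilon$. At an active signal both left master gaps vanish. Thus every inequality $L\le0$ listed in (T2) holds there.

By the first inequality of (5), $\beta_i=1$ almost surely whenever agent $i$ is active. By the second, for almost every active $y_1$,
$$\varepsilon\ge\mu_{y_1}(\beta_2=1)\ge\Pr(X_2)\ge\varepsilon .$$
So $\Pr(X_2)=\varepsilon$. Moreover, given such a $y_1$, almost surely $\beta_2=1$ exactly when $y_2$ is active. The same holds with the agents exchanged.

Give $X_1,X_2$ their conditional laws, and put $W_n(y_1,y_2)=h(b_n=1\mid y_1,y_2)$. Then $r_n$ is the row mean of $W_n$ for agent 1 and its column mean for agent 2. This solves the normal system on subsets of the signal spaces.

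### Step 5: a solution gives an implementation

Take a solution of the normal system, and discard the null sets on which constraints fail.

*Strategies.* Auditors announce their types. With probability $\varepsilon$, the main type sends an *active* signal drawn from $X_i$. Its registers are those of the solution, followed by the two fixed on positions. Otherwise she sends an idle vector. By (3), its law can be chosen with finite support so that the overall mean of $\xi(u)$ is $\xi^\circ$. No other signals are offered.

*Mechanism.* If anyone announces an auditor type, apply $f^\gamma$, treating active and idle signals as reports of the main type. Otherwise draw $\ell_1,\ell_2$ independently from the laws $\nu_{\xi(u)}$ of the two signals. Between main types, the overall law of $(\ell_1,\ell_2)$ is then $\nu^\circ\otimes\nu^\circ$.

Suppose at least one signal is active. Let $\beta_i$ indicate whether agent $i$ is active. Draw $b_n\sim\mathrm{Bernoulli}(W_n(x_1,x_2))$ if both are active, and set $b_n=0$ otherwise.

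Between main types, this case has probability at most $2\varepsilon$. By (4), the measure it contributes on $A_0$ is dominated by $\mu^\circ$. The remainder has the same $(\ell_1,\ell_2)$-marginal as the case of two idle signals. So when both signals are idle, draw the bits from the remainder's conditional law given $(\ell_1,\ell_2)$. The induced rule is exactly $f^\gamma$.

*Incentives.* Idle signals pass all tests by the choice of $M'$. Active signals pass because (5) holds and $r_n$ is the mean of $W_n$. All these signals have $z_j=\varphi(u_j)$. So by (6):

- the main type gets $mU$ from each active or idle signal, and at most $mU$ from an announcement;
- a curve auditor gets $U$ from her own announcement, and at most $U$ from any signal;
- linear auditor $e$ gets $w(\rho c_e(\gamma))$ from her own announcement, and at most that from any signal.

This is an equilibrium. The mechanism is finite if the solution is finite. Proposition 5 is proved. ∎

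## 4. Forcing the uniform distribution

For $s\in[0,1]$, put
$$g(s)=C\Big[\varphi(s)-\tfrac12\varphi\big(\tfrac s2\big)-\tfrac12\varphi\big(\tfrac{1+s}2\big)\Big].$$
Then $\int_0^1g=0$. By Lemma 4, the second derivative of the bracket has the sign of $\varphi''$ and has absolute value at least $\frac12\min|\varphi''|$. Choose a rational $C$ with $g''\ge4$. Let $K=\max g''$, and fix an integer $N\ge2K$.

For a law $\mu$ on $[0,1]$ with quantile function $Q_\mu$, define
$$d_\mu(s)=Q_\mu(s)-s,\qquad D(\mu)=\|d_\mu\|_{L^2[0,1]},\qquad G(\mu)=\int g\,d\mu .$$
Thus $D(\mu)$ is the quadratic Wasserstein distance from $\mu$ to the uniform law.

Let $\hat\mu$ be the law of $(j+a)/N$, where $a\sim\mu$ and $j$ is independent and uniform on $\{0,\dots,N-1\}$. Since $Q_{\hat\mu}((j+s)/N)=(j+Q_\mu(s))/N$ for almost every $s$,
$$D(\hat\mu)=D(\mu)/N.\tag{7}$$

Call $\mu$ and $\nu$ *opposed* if, for some kernel $W$, the row mean of $W$ has law $\mu$ and the column mean of $1-W$ has law $\nu$. These are the score distributions of the two sides of a bipartite tournament. The relation is symmetric.

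**Lemma 6.** *If $\mu$ and $\nu$ are opposed, then*
$$G(\mu)+G(\nu)\le-2D(\mu)^2+K\,D(\mu)D(\nu)+\tfrac K2D(\nu)^2 .$$

*Proof.* We start from a classical score inequality (compare [Lo] and [HST]). Fix $s\in[0,1]$. Choose $[0,1]$-valued weights $\alpha(x_1)$ and $\beta(x_2)$, each of mean $s$, that select the lowest-scoring fraction $s$ of the rows and of the columns. Then
$$\int_0^s(Q_\mu+Q_\nu)=\mathbb E[\alpha W+\beta(1-W)]\ge\mathbb E[\alpha\beta]=s^2,$$
with equality at $s=1$. Hence $\int_s^1(d_\mu+d_\nu)\le0$ for every $s$, with equality at $s=0$. The function $g'\circ Q_\mu$ is bounded and nondecreasing, so
$$\int_0^1g'(Q_\mu)\,(d_\mu+d_\nu)\le0.\tag{8}$$
Taylor's theorem and $4\le g''\le K$ give
$$g(Q_\mu)-g(s)\le g'(Q_\mu)d_\mu-2d_\mu^2,$$
$$g(Q_\nu)-g(s)\le g'(s)d_\nu+\tfrac K2d_\nu^2\le g'(Q_\mu)d_\nu+K|d_\mu d_\nu|+\tfrac K2d_\nu^2 .$$
Add and integrate, using $\int g=0$, (8) and Cauchy–Schwarz. ∎

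The key step is to oppose each of two laws to the refinement of the other. By (7), the positive terms in Lemma 6 then become small.

A *row mixture* is a finite rational convex combination of laws of $[0,1]$-valued row terms. Let $\mu$ be a row mixture, and let $\eta$ be a global variable or $0$. The constraint $\mathrm{Unif}(\mu,\eta)$ introduces a new column variable, with law $\nu$, and requires:

- $\mu$ is opposed to $\hat\nu$, and $\hat\mu$ is opposed to $\nu$;
- $G(\mu)+G(\hat\mu)+G(\nu)+G(\hat\nu)\ge-\eta$.

Both requirements can be written in a system. The second is linear in expectations of $\varphi$ applied to terms. For the first, we oppose a row mixture $\sum_j\alpha_j\,\mathrm{law}(a_j)$ to a column mixture $\sum_l\beta_l\,\mathrm{law}(b_l)$ using kernels $W_{jl}$ with
$$\sum_l\beta_l\,\mathbb E_{x_2}W_{jl}=a_j,\qquad\sum_j\alpha_j\,\mathbb E_{x_1}(1-W_{jl})=b_l .$$

Let $\lambda_n$ be the uniform law on the midpoints of $n$ equal cells of $[0,1]$. Let $\lambda_\infty$ be the uniform law on $[0,1]$.

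**Lemma 7.** *The constraint $\mathrm{Unif}(\mu,\eta)$ implies $D(\mu)^2\le\eta$. If $\mu=\lambda_\infty$, it can be satisfied with $\eta=0$. If $\eta>0$ and $\mu=\lambda_n$ with $n$ sufficiently large, it can be satisfied by adjoining a finite coordinate.*

*Proof.* Put $x=D(\mu)$ and $y=D(\nu)$. Apply Lemma 6 to $(\mu,\hat\nu)$ and to $(\nu,\hat\mu)$. By (7),
$$-\eta\le-2(x^2+y^2)+\frac{2K}Nxy+\frac K{2N^2}(x^2+y^2)\le-(x^2+y^2).$$

For the converse take $\nu=\mu=\lambda_n$, so that $\hat\mu=\hat\nu=\lambda_{nN}$. Given a row score $s$ and a column score $t$, let $W(s,t)$ be the probability that a uniform point in the cell of $s$ exceeds an independent uniform point in the cell of $t$. Here each score uses its own grid, and for $n=\infty$ the cells are points.

The mean of $W$ over $t$ is $s$, and the mean of $1-W$ over $s$ is $t$. So the kernels $W_{jl}=W(a_j,b_l)$ work. Finally, $G(\lambda_n)\to G(\lambda_\infty)=0$. ∎

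## 5. Proof of Theorem 1(a)

Let $Z=\{0\}\cup\{1/n:n\ge1\}$.

**Lemma 8.** *Let $x\in[0,1]$, and let $a$ be a random variable with values in $[0,1-x/2]$. Put $\mu=\frac12\mathrm{law}(a)+\frac12\mathrm{law}(a+x/2)$. Then $\operatorname{dist}(x,Z)\le20D(\mu)$.*

*Proof.* Assume $x>0$, and let $F(s)=\cos(2\pi(s-\frac12)/x)$. Since $F(s+x/2)=-F(s)$, we have $\int F\,d\mu=0$. Also $\int_0^1F=(x/\pi)\sin(\pi/x)$, and $F$ is $(2\pi/x)$-Lipschitz. Hence
$$x^2|\sin(\pi/x)|\le2\pi^2D(\mu).$$
Let $n$ be an integer nearest to $1/x$. Then $n\ge1/(2x)$ and $2|n-1/x|\le|\sin(\pi/x)|$. Therefore
$$|x-1/n|=\frac xn\,|n-1/x|\le2x^2|n-1/x|\le2\pi^2D(\mu)\le 20D(\mu).\qquad∎$$

By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], every recursively enumerable set is Diophantine. So there is an integer polynomial $P$ such that $k\in S$ if and only if $P(4^k,n_1,\dots,n_r)=0$ has a solution in positive integers. We may assume $r\ge1$.

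Let $E$ be an integer exceeding the degree of $P$, and define the polynomial
$$R(x_0,\dots,x_r)=(x_0\cdots x_r)^{2E}\big(1-P(1/x_0,\dots,1/x_r)^2\big).$$
It vanishes whenever some $x_j=0$. For $x\in Z^r$, we have $R(4^{-k},x)>0$ exactly when $x_j=1/n_j$ for a solution $(n_j)$. In that case $R(4^{-k},x)\le\min_j1/n_j$.

Let $\Lambda\ge1$ be an integer Lipschitz constant for $R$ on the unit cube, in the maximum norm. Consider the system with global variables $x_1,\dots,x_r,t,\eta$, row variables $a_j\le1-x_j/2$, and constraints
$$\eta=t^2,\qquad R(\gamma,x)\ge21\Lambda t,\qquad\mathrm{Unif}(\mu_j,\eta)\quad(1\le j\le r),$$
where $\mu_j=\frac12\mathrm{law}(a_j)+\frac12\mathrm{law}(a_j+x_j/2)$. Set $\gamma=4^{-k}$.

*A finite solution implies $k\in S$.* Suppose $|X_1|\le B$. Then $\mu_1$ has at most $2B$ atoms. At least half of $[0,1]$ lies at distance at least $1/(8B)$ from all of them. With Lemma 7 this gives
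$$t\ge D(\mu_1)\ge1/(12B).$$
By Lemmas 7 and 8, some $x^*\in Z^r$ is within $20t$ of $x$ in the maximum norm. Then
$$R(\gamma,x^*)\ge\Lambda t\ge1/(12B).$$
So $k\in S$, and the Diophantine equation has a solution with every $n_j\le12B$.

*If $k\in S$, there is a finite solution.* Put $x_j=1/n_j$ for a Diophantine solution. Choose $t\in(0,1]$ with $21\Lambda t\le R(\gamma,x)$. Let $n$ be a large common multiple of the numbers $2n_j$.

Let $a_j$ be uniform on those atoms of $\lambda_n$ that lie in the left halves of the intervals $[l/n_j,(l+1)/n_j]$. Then $\mu_j=\lambda_n$, and Lemma 7 completes a finite solution.

*There is always an infinite solution.* Take $x=0$, $t=0$, and each $a_j$ uniform on $[0,1]$.

Proposition 5 now gives the environment and the rules. A computable bound $B(k)$ on the number of signals would decide $S$, by a search over all $n_j\le12B(k)$. ∎

## 6. Proof of Theorem 1(b)

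We need two more tools. Both use exact uniformity.

**Equality of laws.** Let $\mu,\mu'$ be row mixtures, let $\kappa\in(0,1)$ be rational, and let $b$ be a new row variable. Impose
$$\mathrm{Unif}\big(\kappa\mu+(1-\kappa)\mathrm{law}(b),\,0\big),\qquad\mathrm{Unif}\big(\kappa\mu'+(1-\kappa)\mathrm{law}(b),\,0\big).$$
These force $\mu=\mu'$. They can be satisfied whenever $\mu=\mu'$ has a density bounded by $1/\kappa$: give $b$ the law $(\lambda_\infty-\kappa\mu)/(1-\kappa)$.

**Exact powers of four.** Call a random variable $p$ *geometric* if $\Pr(p=4^{-n})=3\cdot4^{-n}$ for all $n\ge1$. We can force a row variable $p$ to be geometric.

Introduce a row variable $b$, forced to be uniform, and row variables $a_1,a_2,a_3$. Require
$$a_1+a_3=2a_2,\qquad p=\tfrac12(a_3-a_1),$$
$$\mathrm{law}(a_c)=\tfrac34\,\mathrm{law}\big((c+b)/4\big)+\tfrac14\,\mathrm{law}(a_c/4)\qquad(c=1,2,3).$$

The right side of the last equation is a contraction of $\mathrm{law}(a_c)$ in total variation, so the equation determines that law. Its solution is the law of $a_c^*=p^*(c+b^*)$, where $p^*$ is geometric and $b^*$ is independent and uniform. This law has density at most $3$.

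Each $a_c^*$ is increasing in $(p^*,b^*)$, ordered lexicographically, so the $a_c^*$ are comonotone. They also satisfy $a_1^*+a_3^*=2a_2^*$. In any solution, therefore,
$$\mathbb E(a_3-a_1)^2=2\mathbb Ea_1^2+2\mathbb Ea_3^2-4\mathbb Ea_2^2=\mathbb E(a_3^*-a_1^*)^2 .$$
On the line, the comonotone coupling is the unique minimizer of quadratic cost. So $(a_1,a_3)$ has the law of $(a_1^*,a_3^*)$, and $p$ is geometric. Conversely, any geometric $p$ extends to a solution by setting $a_c=p(c+b)$ with an independent uniform $b$.

**Encoding a machine.** Take a deterministic counter machine [Mi] with $r$ counters and states $1,\dots,T-1$. Started in state $1$ with counters $(k,0,\dots,0)$, it halts if and only if $k\in S$. Each instruction either increments a counter, or tests a counter for zero and decrements it if it is positive.

Encode counter values $(c_1,\dots,c_r)$ by $p_0=1$ and $p_j=4^{-c_j-1}p_{j-1}$. Give the configuration with state $s$ the interval
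$$I(s,p)=T^{-1}\big(s+p_1+\dots+p_r+[0,p_r/2]\big).$$
Add a *dummy* configuration. It has state $0$, has interval $T^{-1}[0,\frac12]$, and is its own successor.

These intervals are pairwise disjoint subsets of $[0,1]$. Indeed, for $y\in I(s,p)$, the integer part of $Ty$ gives $s$. The first $r$ nonzero base-four digits of its fractional part give $p$.

**The system.** Each row has a state $s$, stored as $s/T$, and geometric variables $p_1,\dots,p_r$. It also has variables $y,y',y''$ and a flag $\iota\in\{0,1\}$. We require:

1. The state is $0$ or a non-halting state. If $s\neq0$, then $p_j\le p_{j-1}/4$ for all $j$, so the row encodes a configuration.
2. $y$ lies in the interval of the row's configuration, and $y'$ lies in the interval of its successor.
3. $\mathbb E\iota=4^{-r}\gamma$. If $\iota=1$, then $s=1$ and $p_j=4^{-j}\gamma$ for all $j\ge1$.
4. $\mathrm{law}(y)=\frac18\mathrm{law}(y')+\frac78\mathrm{law}(y'')$.

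The pointwise conditions are of kind (C1). The zero test distinguishes $p_j=p_{j-1}/4$ from $p_j\le p_{j-1}/16$. Changing $c_j$ by $\pm1$ multiplies $p_j,\dots,p_r$ by $4^{\mp1}$. We use $\kappa=1/(6T)$ in all equalities of laws. Set $\gamma=4^{-k}$.

*A solution implies $k\notin S$.* By condition 3, the initial configuration has positive probability. If a configuration has positive probability, then $y'$ lies in its successor's interval with positive probability. By condition 4, so does $y$. The intervals are disjoint, so the successor has positive probability. By induction, every configuration of the run occurs on some row. By condition 1, none is halting.

*If $k\notin S$, there is a solution.* Give time $n\ge0$ of the infinite run the mass $m_n=8^{-n}4^{-r}\gamma$. Give the remaining mass to the dummy configuration. At time $n$,
$$p_j\ge p_r\ge4^{-n-r}\gamma=2^nm_n .$$
So the non-dummy rows with $p_j=4^{-l}$ have total mass at most $2\cdot4^{-l}$. We can therefore choose each $p_j$ on the dummy rows to make it geometric.

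Let $y$ and $y'$ be uniform on their intervals, and let $\iota$ mark time $0$. The density of $y$ is at most $2T+\sum_n2T\cdot2^{-n}=6T$. Since $m_n/8=m_{n+1}$, we have $\frac18\mathrm{law}(y')\le\mathrm{law}(y)$. So $y''$ can be chosen to satisfy condition 4.

Proposition 5 completes the proof. ∎

## 7. Proof of Theorem 2

**(i)** The lottery $f(\theta)$ is an average of lotteries $h(\psi)$ over signals that are optimal for $\theta$. In finite dimensions it therefore lies in their convex hull. By Carathéodory's theorem, $|A|$ of them suffice. Keep these signals for each type and delete the others.

**(ii)** Fix an equilibrium. For a given type, the value of a signal is a fixed linear combination of $w^\pm$ evaluated at no more than $|\Gamma_i|$ tail probabilities. Label each signal by the affine pieces in which these probabilities lie, for all types of agent $i$ at once. There are at most $K^{|\Theta_i||\Gamma_i|}$ labels.

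Let the new signals be the pairs (type, label) that have positive probability. Given such a pair, the new mechanism draws an old signal from that type's strategy, conditioned on the label. It then runs the old mechanism. Each type sends her own pairs with their original probabilities, so the rule is unchanged.

For every type, the value of a new signal is the average of the values of the old signals it represents, because the value is affine within a label. So each type still attains her old optimal value, and no signal gives her more.

**(iii)** Suppose a mediated mechanism implements $f$. Theorem 1(i) of [PA] states that $f$ is then implemented by a direct mediated mechanism $h(\phi,\theta)$ in which truth-telling is an equilibrium.

Given the message profile $\phi$, draw $\omega(\theta)\sim h(\phi,\theta)$ independently for each $\theta$. Let $\lambda$ be the law of $\omega$, so that $f=f_\lambda$. After message $\phi_i$, agent $i$ faces the direct mechanism $f_{\lambda(\cdot\mid\phi_i)}$. Hence $\lambda(\cdot\mid\phi_i)\in\mathrm{IC}_i$. Averaging over $\phi_i$ gives $\lambda\in\operatorname{conv}(\mathrm{IC}_i)$.

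Conversely, suppose $\lambda\in\bigcap_i\operatorname{conv}(\mathrm{IC}_i)$. By Carathéodory's theorem, write $\lambda=\sum_j\alpha_{ij}\lambda_{ij}$ with $\lambda_{ij}\in\mathrm{IC}_i$ and at most $|\Omega|$ terms. We use the splitting construction of Aumann and Maschler [AM].

Draw $\omega\sim\lambda$. Given $\omega$, independently send each agent $i$ message $j$ with probability $\alpha_{ij}\lambda_{ij}(\omega)/\lambda(\omega)$. Let $h(\phi,\theta)$ be the conditional law of $\omega(\theta)$ given $\phi$. After message $j$, agent $i$ faces $f_{\lambda_{ij}}$, so truth-telling is optimal. The induced rule is $f_\lambda$. ∎

## 8. The dominant-strategy question

In [PA], a strategy in a mediated mechanism is *dominant* if, for every message and type, its signals are optimal against every fixed profile of opponents' signals. It is *belief-dominant* if they are optimal against every distribution of opponents' signals that is independent of the messages. Phade and Anantharam ask whether the revelation principle holds for dominant strategies with private messages.

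**Proposition 9.** *It fails for both notions, even under expected utility.*

*Proof.* Take two agents with types in $\{0,1\}$, and allocations $\{a,b\}$ that are also the outcomes. Agent 1 always strictly prefers $a$, and agent 2 is indifferent. Let $f$ choose $a$ exactly when the types are equal.

The mediator sends agent 2 a uniform bit $\phi$. She signals $\theta_2\oplus\phi$, and agent 1 signals $\theta_1$. The mechanism decodes the types and applies $f$. Against any fixed signal of agent 2, both signals of agent 1 give the fair lottery. So these strategies are dominant and belief-dominant, and they induce $f$.

Now suppose a direct mediated mechanism implements $f$ truthfully. Since $f$ is deterministic, $h(\phi,\cdot)=f$ for every message profile of positive probability. Against the report $0$, type $1$ of agent 1 then gains by lying. So truth-telling is neither dominant nor belief-dominant. ∎

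This example also shows that the private-message half of Theorem 1(iii) in [PA] is false as stated. Its proof treats the opponents' signals as independent of their messages. Theorem 1(i) of [PA], used in Section 7, is unaffected.
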